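\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cro}{cr}

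\begin{document}
\title[Brill-Noether theory of filtered bundles]
{Brill-Noether theory of filtered bundles and scrolls with given Segre invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Brill-Noether theory of sub-line bundles of a general
filtered vector bundle, of any ranks and degrees, on a curve with general
moduli. This covers the general member of every Segre stratum and of every
Harder-Narasimhan stratum. We prove a Petri theorem for such bundles, and
deduce non-emptiness, dimension, irreducibility and local structure of all
their Brill-Noether strata. In rank two, this describes all linear systems of
unisecant curves on a general scroll with given Segre invariant.
\end{abstract}
\maketitle

\section{Introduction}\label{S:Intro}

On a curve $C$ of genus $g$ with general moduli, the varieties $W^r_d(C)$ are
governed by the Brill-Noether number. They have the expected dimension by
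Griffiths and Harris \cite{GH}, their singularities are those of generic
determinantal varieties by Gieseker \cite{Gie}, and those of positive
dimension are irreducible by Fulton and Lazarsfeld \cite{FL}.

For a vector bundle $F$ on $C$, the corresponding objects are the loci
\[
W^p_n(F)=\{N\in\Pic^n(C)\;|\;h^0(F\otimes N^\vee)\geq p+1\},
\]
studied by Ghione \cite{Ghi}. In rank two they parametrize linear systems of
unisecant curves on the scroll $\Pp(F)$. Calabri, Ciliberto, Flamini and
Miranda \cite{CCFM} proved that $W^1_n(F)$ has the expected dimension for $C$
general and $F$ general of rank two, and conjectured the analogue of
Gieseker's theorem. Teixidor i Bigas \cite{Te} proved this conjecture for
general bundles of any rank (cf.\ also \cite{HHN}).

These results concern only the open stratum of the moduli space. Scrolls are
classified first of all by their Segre invariant $s$, the minimal
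self-intersection of a section, and the general one has $s=g-1$ or $s=g$
(cf.\ \cite{LN}; for higher rank, cf.\ \cite{BPL} and \cite{RT}). For smaller
$s$ the Petri map need not be injective, and $W^p_n(F)$ may have many
components of different dimensions. The same happens to $W^r_d(C)$ when one
fixes the gonality of $C$. In that case a complete theory is now available
(see \cite{Pf1}, \cite{JR}, \cite{La}, \cite{LLV}).

In this paper we give such a theory for bundles, in any rank and for any
number of prescribed subbundles. Let $C$ have general moduli and let
\[
0=F_0\subset F_1\subset\cdots\subset F_m=F
\]
be general among filtered bundles with given ranks and degrees. We stratify
the Jacobian by the numbers $h^0((F_j/F_i)\otimes L)$. The possible values are
encoded by diagrams $\nu$ of arcs on $m+2$ points, and the role of the
Brill-Noether number is played by $g-\cro(\nu)$, where $\cro(\nu)$ is the
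number of crossings (cf.\ Definition \ref{def:diagram}). With no restriction
on the genus, the ranks or the degrees, we prove the following.
\begin{enumerate}[(a)]
\item For \emph{every} line bundle $L$, the Petri map of the filtered bundle
is injective. In particular, the usual Petri map of $F\otimes L$ has only the
relations forced by the filtration (Theorem \ref{thm:petri}).
\item The stratum of $\nu$ is non-empty if and only if $\cro(\nu)\leq g$. It
is then smooth of dimension $g-\cro(\nu)$, and irreducible if this dimension
is positive. Its closure is given by the obvious inequalities, and is normal
with rational singularities (Theorem \ref{thm:BN}).
\item The dimension of every $W^p_n(F)$ is given by an explicit formula
(Corollary \ref{cor:dim}).
\end{enumerate}
The case $m=1$ of (a) is Teixidor's theorem, which we do not use.

To illustrate, let $F$ be general of rank two, degree $d$ and Segre invariant
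$s>0$. Put $k=p+1$, assume $k':=k-d+2n+2g-2>0$, and set
\[
\rho=g-kk',\qquad \delta=\max\Big\{0,\frac{k+k'-s}{2}\Big\}.
\]
Thus $\rho$ is the expected dimension. For each pair of integers $(a,b)$ with
$0\leq a\leq k$, $0\leq b\leq k'$ and $a+b=\delta$, the locus $W^p_n(F)$ has
one component of dimension $\rho+ab$ if this number is positive, and a
non-empty set of isolated points if it is zero. There are no other components.
Hence
\begin{equation}\label{eq:rank2}
\dim W^p_n(F)=\rho+\ell(\delta-\ell),\qquad
\ell=\min\{k,k',\lfloor\delta/2\rfloor\},
\end{equation}
where a negative value means that the locus is empty. We also compute the
classes of the components. Ciliberto and Flamini \cite{CF} studied the
complementary problem, in which two line bundles are fixed and the extension
class varies. Here the extension is fixed, and all its twists must be
controlled at once.

Our only input from Brill-Noether theory of general curves is Pflueger's
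Petri theorem for line bundles on a twice-marked curve \cite{Pf2}, whose point
of view on Petri's theorem as a versality statement we also adopt. We work on
a fixed smooth curve, and build $F$ by glueing one line bundle at a time at
points $p_1,p_2,\ldots$, with constants $\varepsilon,\varepsilon^2,\ldots$.
A Petri relation on the glued bundle induces one on each piece, and we show
that each of these is bounded by $O(\varepsilon)$ times the other. This is
modelled on the transversality of opposite Schubert varieties.

In \S\,\ref{S:Not} we introduce the strata and their local models, and in
\S\,\ref{S:Map} the Petri map. The main argument is in \S\,\ref{S:Petri}. The
Brill-Noether theorem follows in \S\,\ref{S:BN}, and \S\,\ref{S:Segre} treats
Segre strata, scrolls and the enumerative formula.

\section{Notation and preliminaries}\label{S:Not}

We work over $\CC$. Let $C$ be a smooth, irreducible, projective curve of
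genus $g\geq1$, with canonical bundle $\omega$. We write $J=\Pic^0(C)$, and
$\Delta\subset C\times C$ for the diagonal. Put
\[
W^p(F)=\{L\in J\;|\;h^0(F\otimes L)\geq p+1\}.
\]
Since $W^p_n(F)\cong W^p(F\otimes N_0^\vee)$ for any $N_0\in\Pic^n(C)$, and
the degree of $F$ will be arbitrary, it suffices to consider twists of degree
zero.

\begin{definition}\label{def:filtered}
A \emph{filtered bundle} $F_\bullet$ is a chain of subbundles
$0=F_0\subset\cdots\subset F_m=F$. Its \emph{type} is the list of the ranks
$r_i\geq1$ and degrees $d_i$ of the quotients $G_i=F_i/F_{i-1}$. It is
\emph{complete} if all $r_i=1$. We put $\chi_i=\chi(F_i)$, and denote by
$\ad F_\bullet$ the bundle of endomorphisms which preserve the filtration.
\end{definition}

Filtered bundles of a given type form a smooth stack, with first order
deformations $H^1(\ad F_\bullet)$. It is irreducible, being obtained from the
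stacks of the $G_i$ by iterated extensions. So one can speak of the
\emph{general} filtered bundle of that type. Both the condition that $F_1$ has
maximal degree among subbundles of its rank, and the condition that
$F_\bullet$ is the Harder-Narasimhan filtration, are open. Hence the general
member of any non-empty Segre or Harder-Narasimhan stratum comes from a general
filtered bundle. The words \emph{general moduli} refer to a dense open subset
of $\mathcal M_g$, which may depend on the numerical data.

\begin{definition}\label{def:diagram}
Fix a type. A \emph{diagram} is a collection $\nu$ of integers
$\nu_{ij}\geq0$, for $0\leq i<j\leq m+1$ and $(i,j)\neq(0,m+1)$, such that
\begin{equation}\label{eq:flow}
\sum_{i<l}\nu_{il}-\sum_{j>l}\nu_{lj}=\chi(G_l),\qquad 1\leq l\leq m.
\end{equation}
One thinks of $\nu_{ij}$ as a number of arcs from $i$ to $j$. We put
\[
\cro(\nu)=\sum_{i'<i\leq j<j'}\nu_{i'j}\,\nu_{ij'},\qquad
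h_{ij}(\nu)=\sum_{i'\leq i<j'\leq j}\nu_{i'j'}\quad(0\leq i<j\leq m),
\]
the first sum being over all four indices and the second over $i',j'$. The
\emph{Brill-Noether locus} of $\nu$ is
\[
W^\nu=\{L\in J\;|\;h^0((F_j/F_i)\otimes L)\geq h_{ij}(\nu)
\text{ for } 0\leq i<j\leq m\}.
\]
The \emph{stratum} $W^\nu_\circ$ is the open subset of $W^\nu$ where all these
are equalities.
\end{definition}

The numbers $h_{ij}(\nu)$ determine $\nu$, by taking differences and using
\eqref{eq:flow}. For $m=1$ one has $\nu_{01}=h^0$, $\nu_{12}=h^1$ and
$\cro(\nu)=h^0h^1$.

The local models are as follows. Let $A_\bullet$ and $B_\bullet$ be filtered
vector spaces with $\dim\gr_lA-\dim\gr_lB=\chi(G_l)$. Let $\MM$ be the space
of linear maps $\varphi\colon A\to B$ with $\varphi(A_i)\subseteq B_i$ for all
$i$. The product $P$ of the groups of filtered automorphisms of $A$ and $B$
acts on $\MM$.

\begin{lemma}\label{lem:orbits}
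Each orbit of $P$ in $\MM$ has the form
\[
O_\nu=\{\varphi\;|\;\dim\ker(A_j/A_i\to B_j/B_i)=h_{ij}(\nu)
\text{ for all } i<j\}
\]
for a unique diagram $\nu$, and has codimension $\cro(\nu)$. Any given diagram
occurs if the dimensions of the $\gr_lA$ are large. The closure
$\overline O_\nu$ is defined, as a scheme, by the minors which express the
corresponding inequalities $\geq$. It is normal and Cohen-Macaulay, with
rational singularities.
\end{lemma}

\begin{proof}
By Gaussian elimination, in suitable adapted bases $\varphi$ is a block upper
triangular partial permutation matrix. For $1\leq i<j\leq m$, let $\nu_{ij}$
be the number of $1$'s in row block $i$ and column block $j$. Let $\nu_{0j}$
be the number of zero columns in block $j$, and $\nu_{i,m+1}$ the number of
zero rows in block $i$. The number of $1$'s in the $l$-th diagonal block is
\[
\dim\gr_lA-\sum_{i<l}\nu_{il}=\dim\gr_lB-\sum_{j>l}\nu_{lj}.
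\]
This gives \eqref{eq:flow}. It also shows that $\nu$ determines the orbit, and
that $\nu$ occurs whenever these numbers are non-negative. The kernels in the
statement clearly have dimensions $h_{ij}(\nu)$.

The tangent space to the orbit is spanned by elementary matrices. Consider a
position in row block $i$ and column block $j\geq i$. It is reached by a
column operation exactly if its row has a $1$ in a column block $j'\leq j$.
It is reached by a row operation exactly if its column has a $1$ in a row
block $i'\geq i$. The remaining positions are counted by $\cro(\nu)$.

Finally, $\overline O_\nu\subset\Hom(A,B)$ is the matrix Schubert variety
given by bounding the ranks of all the maps $A_j\to B/B_i$. For its equations
see \cite[\S\,3]{Fu}. Its singularities are those of a Schubert variety, for
which see \cite{Ra}.
\end{proof}

\begin{constr}\label{const:picard}
Let $Z$ be a reduced divisor on $C$, so large that $H^1(G_i\otimes L(Z))=0$
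for all $i$ and all $L\in J$. Fix a Poincar\'e bundle, normalized at a point
of $C$. The spaces
\[
A=H^0(F\otimes L(Z)),\qquad B=F\otimes L(Z)|_Z
\]
are the fibres of bundles $\Ac$ and $\Bc$ on $J$, filtered by subbundles via
$F_\bullet$. Restriction to $Z$ defines a section $\sigma$ of the bundle $\Nc$
of filtered maps $\Ac\to\Bc$. The kernel of $A_j/A_i\to B_j/B_i$ is
$H^0((F_j/F_i)\otimes L)$. Hence the strata $W^\nu_\circ$ are the preimages of
the orbits under $\sigma$, and they form a partition of $J$. Given $\nu$, we
take $Z$ so large that $\nu$ occurs. Then $W^\nu$ is the preimage of
$\overline O_\nu$. The resulting scheme structure is given by Fitting ideals,
so it does not depend on $Z$.
\end{constr}

\section{The Petri map of a filtered bundle}\label{S:Map}

Let $F_i^\perp=(F/F_i)^\vee\subseteq F^\vee$, and consider the vector bundle
on $C\times C$
\[
\Tc=\Tc(F_\bullet)=(F\boxtimes F^\vee)\Big/\sum_iF_i\boxtimes F_i^\perp .
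\]
For a bundle on $C\times C$, a subscript $L$ denotes the tensor product with
$L\boxtimes(\omega\otimes L^\vee)$. One has
$\Tc_L|_\Delta=\omega\otimes(\ad F_\bullet)^\vee$.

\begin{definition}\label{def:petri}
Restriction to $\Delta$ gives a map
\[
\widetilde\mu_L\colon H^0(C\times C,\Tc_L)\to
H^0(C,\omega\otimes(\ad F_\bullet)^\vee).
\]
Its composition with evaluation at the identity of $F$,
\[
\mu_L\colon H^0(C\times C,\Tc_L)\to H^0(C,\omega),
\]
is the \emph{Petri map} of the pair $(F_\bullet,L)$.
\end{definition}

For $m=1$, this is the usual contraction
\begin{equation}\label{eq:usual}
H^0(F\otimes L)\otimes H^0(\omega\otimes F^\vee\otimes L^\vee)\to H^0(\omega).
\end{equation}

\begin{proposition}\label{prop:conormal}
The conormal space in $\MM$ to the orbit of $\sigma(L)$ is $H^0(\Tc_L)$. The
map from $H^1(\ad F_\bullet)$ to the normal space, given by deforming
$F_\bullet\otimes L$, is the transpose of $\widetilde\mu_L$ up to sign. In
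particular, $\sigma$ is transverse at $L$ to that orbit if and only if $\mu_L$
is injective.
\end{proposition}

\begin{proof}
For a space $U$ with an increasing filtration $0=U_0\subseteq\cdots\subseteq
U_m=U$, and a space $V$ with a decreasing filtration
$V=V^0\supseteq\cdots\supseteq V^m=0$, put
\[
T(U,V)=(U\otimes V)\Big/\sum_iU_i\otimes V^i .
\]
This space has a functorial filtration with quotients
$(U_j/U_{j-1})\otimes(V^{i-1}/V^i)$, for $i\leq j$. One has
$\MM^\vee=T(A,B^\vee)$, and the conormal space is
\begin{equation}\label{eq:con}
\ker\big(T(A,B^\vee)\to T(B,B^\vee)\oplus T(A,A^\vee)\big).
\end{equation}

Let $F^\dagger=\omega\otimes F^\vee\otimes L^\vee$, filtered via the
$F_i^\perp$. Choose a large reduced divisor $Z'$ disjoint from $Z$, and put
$A'=H^0(F^\dagger(Z'))$ and $B'=F^\dagger(Z')|_{Z'}$. The K\"unneth formula,
applied to the graded pieces, gives
\begin{equation}\label{eq:kun}
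H^0(\Tc_L)=\ker\big(T(A,A')\to T(B,A')\oplus T(A,B')\big).
\end{equation}
Residues along $Z$, and minus residues along $Z'$, define a map of filtered
complexes $[A'\to B']\to[B^\vee\to A^\vee]$. By Serre duality it is a
quasi-isomorphism on each graded piece. It therefore stays a quasi-isomorphism
after applying $T([A\to B],-)$. This identifies \eqref{eq:kun} with
\eqref{eq:con}.

Represent a class in $H^1(\ad F_\bullet)$ by a polar part $\psi$ at a point
$p\notin Z\cup Z'$. A section $\alpha\in A$ extends to the corresponding first
order deformation as $\alpha+\epsilon\dot\alpha$. Here $\dot\alpha$ is a
section of $F\otimes L(Z)$ off $p$, and $\dot\alpha-\psi\alpha$ is regular at
$p$. Since $H^1(F_i\otimes L(Z))=0$, we can choose $\alpha\mapsto\dot\alpha$
linear and filtered. The derivative of $\sigma$ is
$\alpha\mapsto\dot\alpha|_Z$.

Let $\Phi\in H^0(\Tc_L)$ be represented by
$\sum\alpha_l\otimes\beta_l\in A\otimes A'$. Its value on this derivative is
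the sum of the residues along $Z$ of the form
$\sum\langle\dot\alpha_l,\beta_l\rangle$. This form is regular along $Z'$,
because $\Phi$ maps to zero in $T(A,B')$ and $\alpha\mapsto\dot\alpha$ is
filtered. By the residue theorem, the value is
\[
-\Res_p\sum\langle\psi\alpha_l,\beta_l\rangle
=-\langle\psi,\widetilde\mu_L(\Phi)\rangle .
\]
The last assertion follows, since $T_LJ=H^1(\Oc_C)$ acts by scalar
endomorphisms.
\end{proof}

\section{Petri's theorem for filtered bundles}\label{S:Petri}

\begin{theorem}\label{thm:petri}
Let $C$ have general moduli and let $F_\bullet$ be a general filtered bundle
of any given type. Then $\mu_L$ is injective for every $L\in J$. In
particular, the kernel of \eqref{eq:usual} is
\[
\sum_{i=1}^{m-1}H^0(F_i\otimes L)\otimes
H^0(\omega\otimes(F/F_i)^\vee\otimes L^\vee).
\]
\end{theorem}

The main point is to construct one complete filtered bundle for which all the
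maps $\widetilde\mu_L$ are injective.

\subsection{Line bundles}
We use the following result, which builds on \cite{EH}; cf.\ also \cite{COP}.

\begin{theorem}[{Pflueger, \cite[Theorem 1.4]{Pf2}}]\label{thm:pfl}
Let $\Sigma\subset\mathbb Z^2$ be finite and let $(C,p,q)$ be a general
twice-marked curve. For every line bundle $G$, multiplication into
$H^0(\omega)$ is injective on
\[
\sum_{(a,b)\in\Sigma}H^0(G(-ap-bq))\otimes H^0(\omega\otimes G^\vee(ap+bq)),
\]
where the sum is taken in the tensor product of the spaces of sections over
$C\setminus\{p,q\}$. \qed
\end{theorem}

We need a version in which each marked point is split into distinct points.

\begin{lemma}\label{lem:line}
Fix integers $d$ and $M,N\geq0$. Let $C$ have general moduli and let
$D=p_1+\cdots+p_M$ and $Q=q_1+\cdots+q_N$ consist of general points. Let
$G\in\Pic^d(C)$ be arbitrary and let $\Psi$ be a section of
$G\boxtimes(\omega\otimes G^\vee(D+Q))$. If $\Psi$ vanishes on $\Delta$, at
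$(p_a,p_b)$ for all $a<b$, and at $(q_i,q_j)$ for all $i>j$, then $\Psi=0$.
\end{lemma}

\begin{proof}
The property is open on the space of distinct points, by semicontinuity and
the properness of $\Pic^d(C)$. Suppose that it never holds. Choose $p,q$ as in
Theorem \ref{thm:pfl}, with $\Sigma=\{0,\ldots,M\}\times\{0,\ldots,N\}$. Let
all the $p_a$ tend to $p$, and all the $q_i$ to $q$. After rescaling and
passing to a subsequence, the offending sections converge to a non-zero section
$\Psi$ of some $G\boxtimes(\omega\otimes G^\vee(Mp+Nq))$, which vanishes on
$\Delta$.

If $e+f<M$, the sections of the sequence vanish on the grid
\[
\{p_1,\ldots,p_{e+1}\}\times\{p_{M-f},\ldots,p_M\}.
\]
Taking divided differences and passing to the limit, we find
$\partial_x^e\partial_y^f\Psi(p,p)=0$. Thus $\Psi$ has multiplicity at least
$M$ at $(p,p)$. In the same way, it has multiplicity at least $N$ at $(q,q)$.

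Choose bases of $H^0(G)$ and $H^0(\omega\otimes G^\vee(Mp+Nq))$, each having
distinct vanishing orders at $p$ and distinct vanishing orders at $q$. This is
possible because two flags have a common adapted basis. The products
$\alpha\otimes\beta$ of basis elements have distinct leading monomials at
$(p,p)$, and also at $(q,q)$. So, for each product occurring in $\Psi$, the
orders of $\alpha$ and $\beta$ add up to at least $M$ at $p$ and to at least
$N$ at $q$. Hence $\Psi$ lies in the sum of Theorem \ref{thm:pfl}. Since
$\Psi|_\Delta=0$, this is a contradiction.
\end{proof}

\subsection{Glueing}
The induction on the rank requires a statement with marked points. Let
$E_\bullet$ be a complete filtered bundle of rank $r$, with top quotient
$G=E/E_{r-1}$. Let $Q=q_1+\cdots+q_N$ consist of distinct, ordered points. Put
\[
E^Q=\ker(E\to G|_Q),\qquad
\Tc(E,Q)=(E\boxtimes(E^Q)^\vee)\Big/\sum_{i<r}E_i\boxtimes(E^Q/E_i)^\vee .
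\]
The bundle $E^Q$ is filtered by $E_1\subset\cdots\subset E_{r-1}\subset E^Q$.
The sheaf $\Tc(E,Q)$ is locally free and surjects onto
$G\boxtimes(E^Q)^\vee$. Therefore its fibre at $(q_i,q_j)$ has the
one-dimensional quotient
\[
G|_{q_i}\otimes\big((E^Q)^\vee/E^\vee\big)_{q_j}.
\]
For a section $\Phi$ of $\Tc(E,Q)_L$, we denote by $\Phi[q_i,q_j]$ its image
in the corresponding quotient.

\begin{definition}\label{def:good}
The pair $(E_\bullet,Q)$ is \emph{good} if, for every $L\in J$, the only
section $\Phi$ of $\Tc(E,Q)_L$ with $\Phi|_\Delta=0$ and $\Phi[q_i,q_j]=0$ for
all $i>j$ is zero.
\end{definition}

Goodness is open in $Q$. Indeed, these conditions define a flat family of
subsheaves of the $\Tc(E,Q)_L$, and $J$ is proper. For $Q=0$, goodness means
that $\widetilde\mu_L$ is injective for all $L$.

\begin{proposition}\label{prop:good}
Fix integers $d_1,\ldots,d_r$ and $N\geq0$. On a curve with general moduli
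there is a good pair $(E_\bullet,Q)$ with $\deg(E_i/E_{i-1})=d_i$ and
$\deg Q=N$.
\end{proposition}

\begin{proof}
For $r=1$ this is Lemma \ref{lem:line} with $M=0$. Let $r\geq2$ and fix
$M>\max\{d_r,1\}$. By induction there is a good pair $(E'_\bullet,D)$ of rank
$r-1$, with degrees $d_1,\ldots,d_{r-2},d_{r-1}+M$ and with
$D=p_1+\cdots+p_M$. By openness we may take $D$ general, and choose $Q$ so that
Lemma \ref{lem:line} holds for $(D,Q)$ in degree $d_r$.

Let $G'$ be the top quotient of $E'$, with projection $u\mapsto\bar u$, and
put $F'=(E')^D$. Let $G$ be a line bundle of degree $d_r$. Fix a coordinate
and trivializations of $G$ and $G'$ near each $p_a$. For $0<\varepsilon<1$,
define
\[
E=\{(u,v)\in E'\oplus G\;|\;\bar u(p_a)=\varepsilon^a\,v(p_a),\ 1\leq a\leq M\}.
\]
There is an exact sequence $0\to F'\to E\to G\to0$. So $E$ has a complete
filtration with $E_{r-1}=F'$ and with the required degrees. We show that
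$(E_\bullet,Q)$ is good for small $\varepsilon$.

Let $L\in J$ and let $\Phi$ satisfy the vanishing conditions of Definition
\ref{def:good}. Use $E\subset E'\oplus G$ on the first factor, and
$F'\oplus G(-D-Q)\subset E^Q$ on the second. We obtain three well defined
sections
\begin{align*}
\Phi_1&\in H^0\big(\Tc(E',D)_L\big),\\
\Phi_2&\in H^0\big((G\boxtimes G^\vee(D+Q))_L\big),\\
\Phi_3&\in H^0\big((G\boxtimes(F')^\vee)_L\big).
\end{align*}
Over $(C\setminus(D\cup Q))^2$, the bundle $\Tc(E,Q)_L$ is the direct sum of
these three bundles. It is therefore enough to prove that the three sections
vanish. By assumption, $\Phi_1$ and $\Phi_2$ vanish on $\Delta$, and
$\Phi_2(q_i,q_j)=0$ for $i>j$.

\begin{claim}\label{cl:match}
For all $a$ and $b$ one has
$\varepsilon^b\,\Phi_1[p_a,p_b]=-\varepsilon^a\,\Phi_2(p_a,p_b)$ in
$L|_{p_a}\otimes L^\vee|_{p_b}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:match}]
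Near $p_b$, let $z$ be the coordinate, $f$ the frame of $G$, and $e$ a section
of $E'$ lifting the frame of $G'$. The quotient $(F')^\vee/(E')^\vee$ at $p_b$
is trivialized by evaluation on $ze$. The fibre of $G^\vee(D+Q)$ at $p_b$ is
trivialized by evaluation on $zf$. Since $\varepsilon^be+f$ is a section of
$E^Q$, every local section $\xi$ of $(E^Q)^\vee$ satisfies
\[
\varepsilon^b\xi(ze)+\xi(zf)=z\,\xi(\varepsilon^be+f),
\]
and the right-hand side vanishes at $p_b$. Let $S_{ab}$ be the value of
$\Phi_3(p_a,p_b)$ on $ze$. The relation above gives
$\Phi_2(p_a,p_b)=-\varepsilon^bS_{ab}$. The glueing condition at $p_a$ gives
$\Phi_1[p_a,p_b]=\varepsilon^aS_{ab}$.
\end{proof}

Give each $L\in J$ a flat Hermitian metric. Fix Hermitian metrics on $\omega$,
on $\Tc(E',D)$ and on $G\boxtimes G^\vee(D+Q)$; none of these bundles depends
on $\varepsilon$. Let $\|\cdot\|$ be the sup norm. After scaling the metrics,
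we may assume that $|\Phi_1[p_a,p_b]|\leq\|\Phi_1\|$ and
$|\Phi_2(p_a,p_b)|\leq\|\Phi_2\|$ always hold.

\begin{claim}\label{cl:bound}
There is a constant $c$, independent of $L$, $\Phi$ and $\varepsilon$, such
that
\[
\|\Phi_1\|\leq c\,\max_{a>b}|\Phi_1[p_a,p_b]|,\qquad
\|\Phi_2\|\leq c\,\max_{a<b}|\Phi_2(p_a,p_b)|.
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:bound}]
If the first bound fails, there are $L_n\in J$ and sections of
$\Tc(E',D)_{L_n}$ of norm one, vanishing on $\Delta$, whose entries
$[p_a,p_b]$ with $a>b$ tend to zero. We may assume that the unitary characters
defining $L_n$ converge. By Montel's theorem on the universal cover, a
subsequence of the sections converges to a section of norm one. This
contradicts the goodness of $(E'_\bullet,D)$. The second bound follows in the
same way from Lemma \ref{lem:line}, applied to the line bundles $G\otimes L$.
\end{proof}

By Claim \ref{cl:match},
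\[
|\Phi_1[p_a,p_b]|\leq\varepsilon\|\Phi_2\|\ \text{ for } a>b,\qquad
|\Phi_2(p_a,p_b)|\leq\varepsilon\|\Phi_1\|\ \text{ for } a<b.
\]
Claim \ref{cl:bound} then gives $\|\Phi_1\|\leq c\varepsilon\|\Phi_2\|$ and
$\|\Phi_2\|\leq c\varepsilon\|\Phi_1\|$. So $\Phi_1=\Phi_2=0$ as soon as
$c\varepsilon<1$.

Finally, along $\{p_a\}\times C$ the image of $\Phi_1$ in
$(G'\boxtimes(F')^\vee)_L$ equals $\varepsilon^a\Phi_3$. Hence $\Phi_3$
vanishes on $D\times C$. Since $\deg(G\otimes L)<M$, we get $\Phi_3=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:petri}}
Refine the given type to a complete one: write each $d_i$ as a sum of $r_i$
integers, all negative except possibly the last. By Proposition
\ref{prop:good}, there is a complete filtered bundle $E_\bullet$ of this type
with all $\widetilde\mu_L$ injective. Let $F_\bullet$ be the coarser
filtration of the given type. The kernel of
$\Tc(F_\bullet)\to\Tc(E_\bullet)$ has a filtration with quotients
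$\gr_uE\boxtimes(\gr_vE)^\vee$, where $u<v$ belong to the same block. Here
$\deg\gr_uE<0$. Therefore $H^0(\Tc(F_\bullet)_L)$ injects into
$H^0(\Tc(E_\bullet)_L)$, and all the maps $\widetilde\mu_L$ are injective for
$F_\bullet$ as well.

This is an open condition on $F_\bullet$, because
$\ker\widetilde\mu_L=H^0(\Tc_L(-\Delta))$ and $J$ is proper. Choose a smooth
irreducible variety $S$ with a smooth map to the open substack where it holds,
and perform Construction \ref{const:picard} over $S\times J$. The
Kodaira-Spencer maps of $S$ are surjective. So, by Proposition
\ref{prop:conormal}, the section $\sigma$ on $S\times J$ is transverse to all
orbits. In particular, the preimages $Y_\nu\subseteq S\times J$ of the finitely
many orbits are smooth.

By generic smoothness, a general point $t\in S$ is a regular value of all the
projections $Y_\nu\to S$. This means that $\{t\}\times J$ is transverse to all
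the $Y_\nu$. By Proposition \ref{prop:conormal} again, $\mu_L$ is injective for
the filtered bundle given by $t$ and for all $L\in J$.

For the last assertion, give $V=H^0(F\otimes L)\subseteq A$ and
$V'=H^0(F^\dagger)\subseteq A'$ the induced filtrations. Then $T(V,V')$ injects
into $T(A,A')$, and its image lies in $H^0(\Tc_L)$ by \eqref{eq:kun}. Thus
\eqref{eq:usual} induces an injective map on $T(V,V')$, as stated. \qed

\section{Brill-Noether's theorem for filtered bundles}\label{S:BN}

Existence and connectedness need no generality assumption. The proof is the
affine vanishing argument of Fulton and Lazarsfeld \cite{FL}, written in terms
of the Fourier transform (cf.\ \cite{Br}), and we claim no novelty for the
method.

\begin{proposition}\label{prop:exist}
Let $F_\bullet$ be any filtered bundle on any curve $C$ of genus $g$. Then
$W^\nu$ is non-empty if $\cro(\nu)\leq g$, and connected if $\cro(\nu)<g$.
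\end{proposition}

\begin{proof}
We first check that $\Nc$ is ample. Each $G_j(Z)$ is a subsheaf of a direct
sum of line bundles of large degree. Hence $\gr_j\Ac$ is a subbundle of a
direct sum of classical Picard bundles, whose duals are ample
(cf.\ \cite[Ch.\ VII, \S\,2]{ACGH}). Each $\gr_i\Bc$ is a direct sum of
numerically trivial line bundles. So $\Nc$, which is an iterated extension of
bundles $(\gr_j\Ac)^\vee\otimes\gr_i\Bc$, is ample. Regard $\sigma$ as a
function on the total space $\Nc^\vee$. Then $H=\{\sigma=1\}$ is affine, being
the non-vanishing locus of a section of $\Oc_{\Pp(\Nc)}(1)$.

Let $R=\rk\Nc$ and $c=\cro(\nu)$. Let $\Gamma\subseteq\Nc$ be the bundle of
cones with fibre $\overline O_\nu$. It is irreducible and normal, of dimension
$g+R-c$. Let $K$ be its intersection complex. By normality, the lowest
cohomology sheaf of $K[-R]$ is the constant sheaf $\CC_\Gamma$, in degree
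$c-g$.

The Fourier-Sato transform, shifted by $R$, is an equivalence between
monodromic perverse sheaves on $\Nc^\vee$ and on $\Nc$ (see \cite{Br} or
\cite[\S\S\,3.7, 10.3]{KS}). Let $K'$ on $\Nc^\vee$ correspond to $K$. The
definition of the transform and proper base change give
\[
R\Gamma(J,\sigma^*K[-R])=R\Gamma_c(\{\mathrm{Re}\,\sigma\leq0\},K').
\]
Since $K$ is conic, the same formula for the zero section reads
\[
R\Gamma(\Nc,K[-R])=R\Gamma_c(\Nc^\vee,K').
\]
Scalar multiplication identifies $\{\mathrm{Re}\,\sigma>0\}$ with the product
of $H$ and a half-plane, and on it $K'$ is pulled back from $H$. Thus
$K'|_H[-1]$ is perverse, and
\[
H^j_c(\{\mathrm{Re}\,\sigma>0\},K')=H^{j-1}_c(H,K'|_H[-1])=0
\qquad\text{for } j\leq0,
\]
by Artin's vanishing theorem. Therefore
$H^j(\Nc,K[-R])\to H^j(J,\sigma^*K[-R])$ is injective for $j\leq0$ and
bijective for $j<0$. For $j=c-g$ the source is $H^0(\Gamma,\CC)=\CC$ and the
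target is $H^0(W^\nu,\CC)$.
\end{proof}

\begin{theorem}\label{thm:BN}
Let $C$ have general moduli and let $F_\bullet$ be a general filtered bundle
of any given type. For every diagram $\nu$:
\begin{enumerate}[{\rm(i)}]
\item $W^\nu$ is non-empty if and only if $\cro(\nu)\leq g$, and it then has
pure dimension $g-\cro(\nu)$;
\item $W^\nu_\circ$ is smooth, and dense in $W^\nu$;
\item $W^\nu$ is reduced, normal and Cohen-Macaulay, with rational
singularities;
\item $W^\nu$ is irreducible if $\cro(\nu)<g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Trivialize the filtered bundles $\Ac$ and $\Bc$ over an open set
$U\subseteq J$. By Theorem \ref{thm:petri} and Proposition
\ref{prop:conormal}, the map
\[
P\times U\to\MM,\qquad(\gamma,L)\mapsto\gamma\cdot\sigma(L),
\]
is smooth. The preimages of $\overline O_\nu$ and $O_\nu$ are
$P\times(W^\nu\cap U)$ and $P\times(W^\nu_\circ\cap U)$. So Lemma
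\ref{lem:orbits} gives (ii), (iii), and the fact that $W^\nu$ is empty or of
pure codimension $\cro(\nu)$. Proposition \ref{prop:exist} completes (i). It
also gives (iv), since a connected normal scheme is irreducible.
\end{proof}

By Proposition \ref{prop:exist} and (i), the inequality $\cro(\nu)\leq g$ is
thus the exact condition for $W^\nu$ to be non-empty for all curves and all
filtered bundles of the given type.

\begin{corollary}\label{cor:dim}
Under the hypotheses of Theorem \ref{thm:BN},
\[
\dim W^p(F)=g-\min\sum_{i=1}^m(a_i-a_{i-1})(a_i-\chi_i).
\]
The minimum is over all integers $0=a_0\leq a_1\leq\cdots\leq a_m$ with
$a_i\geq\chi_i$ and $a_m\geq p+1$. The locus is empty exactly when the
right-hand side is negative.
\end{corollary}

\begin{proof}
The locus $W^p(F)$ is the union, over such sequences, of the preimages of the
$P$-invariant sets
\[
\MM_a=\{\varphi\in\MM\;|\;\dim\ker(\varphi|_{A_i})=a_i\text{ for all }i\}.
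\]
Fix a sequence and take $Z$ large. Given $\varphi|_{A_{i-1}}$, the $i$-th
condition says that the arbitrary map $\gr_iA\to B_i/\varphi(A_{i-1})$ has
kernel of dimension $a_i-a_{i-1}$, hence cokernel of dimension $a_i-\chi_i$.
So $\MM_a$ is irreducible, and its codimension is the sum in the statement.
Now apply Theorem \ref{thm:BN} to the orbits in $\MM_a$, one of which is dense.
\end{proof}

\section{Segre strata and unisecant curves}\label{S:Segre}

In this section $C$ has general moduli and $F_1\subset F$ is a general
filtered bundle with $m=2$. This includes the general member of any Segre
stratum, in any rank. Fix $k>\max\{0,\chi(F_1),\chi(F)\}$; for smaller $k$ one
has $W^{k-1}(F)=J$. Put
\[
k'=k-\chi(F),\qquad\rho=g-kk',\qquad\delta=\max\{0,k'+\chi(F_1)\},
\]
and
\[
W(a,b)=\{L\in W^{k-1}(F)\;|\;h^0(F_1\otimes L)\geq a,\
h^1((F/F_1)\otimes L)\geq b\}.
\]

\begin{theorem}\label{thm:segre}
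The locus $W^{k-1}(F)$ is the union of the $W(a,b)$ with $0\leq a\leq k$,
$0\leq b\leq k'$ and $a+b=\delta$. Such a $W(a,b)$ is empty if $\rho+ab<0$. It
is a non-empty set of isolated points of $W^{k-1}(F)$ if $\rho+ab=0$. It is a
normal irreducible component of dimension $\rho+ab$ if $\rho+ab>0$. Distinct
pairs give distinct components.
\end{theorem}

\begin{proof}
Consider a line bundle $L$ with $h^0(F\otimes L)=k+e$, $h^0(F_1\otimes L)=a$
and $h^1(G_2\otimes L)=b$, where $e\geq0$. Its diagram is
\begin{gather*}
\nu_{01}=a,\qquad\nu_{02}=k+e-a,\qquad\nu_{23}=b,\qquad\nu_{13}=k'+e-b,\\
\nu_{12}=a+b-k'-e-\chi_1 .
\end{gather*}
So the diagrams relevant to $W^{k-1}(F)$ are the triples $(e,a,b)$ for which
these five numbers are non-negative. The locus $W^\nu$ consists of the line
bundles whose triple is componentwise at least that of $\nu$.

If $e>0$, lower $e$ by one, and lower by one each of $a$ and $b$ which was at
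its upper bound. The new triple is again admissible. Indeed, $\nu_{12}$ can
drop only if both are lowered, and it then becomes $k+e-1-\chi_1\geq0$. Hence
the minimal triples are those with $e=0$ and $a+b=\delta$. For these one has
$(a+b)\nu_{12}=0$, and so
\[
\cro(\nu)=\nu_{01}(\nu_{12}+\nu_{13})+(\nu_{02}+\nu_{12})\nu_{23}
+\nu_{02}\nu_{13}=kk'-ab .
\]
The stratum of one minimal triple does not meet the locus of another. The
assertions now follow from Theorem \ref{thm:BN}.
\end{proof}

Suppose that $F$ has rank two and Segre invariant $s>0$. Then
$\chi(F_1)=(\chi(F)-s)/2$, so that $k'+\chi(F_1)=(k+k'-s)/2$. Maximizing $ab$
gives \eqref{eq:rank2}. A line bundle of degree $n$ in $W^p_n(F)$ corresponds
to a complete linear system, of dimension at least $p$, of unisecant curves of
self-intersection $\deg F-2n$ on $\Pp(F)$ (cf.\ \cite[\S\,4]{CCFM}). Theorem
\ref{thm:segre} therefore lists all the families of such systems on the general
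scroll with Segre invariant $s$.

It remains to compute classes. If $k'+\chi(F_1)<0$, then $W^{k-1}(F)$ has the
expected dimension and its class is the one found by Ghione \cite{Ghi}. For a
partition $\lambda$, let $\lambda'$ be its conjugate and $H(\lambda)$ the
product of its hook lengths. Let $\theta$ be the class of the theta divisor.

\begin{theorem}\label{thm:class}
Assume $k'+\chi(F_1)\geq0$ and let $(a,b)$ be as in Theorem \ref{thm:segre}.
Put $u=k-a$ and $v=k'-b$. Then, in $H^*(J,\mathbb Q)$,
\[
[W(a,b)]=\sum_{\lambda}
\frac{r_2^{\,bu+|\lambda|}\;r_1^{\,av+|\lambda^*|}}
{H((b^u)+\lambda)\;H((a^v)+\lambda^*)}\;\theta^{kk'-ab}.
\]
Here $\lambda$ runs over the partitions with at most $u$ parts, all at most
$v$, and $\lambda^*=(u-\lambda'_v,\ldots,u-\lambda'_1)$.
\end{theorem}

\begin{proof}
Let $X\to J$ be the product of Grassmann bundles which parametrizes subspaces
$U\subseteq\gr_2A$ of dimension $u$ and $V\subseteq B_1^\vee$ of dimension
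$v$. Impose on $\varphi\in\MM$ the vanishing of the induced maps
$U\to\gr_2B$ and $V\to A_1^\vee$, and then of the induced pairing
$U\otimes V\to\CC$. For each $(U,V)$ these are independent linear conditions.
They define a vector bundle over the product of Grassmannians, which maps
equivariantly and birationally onto the orbit closure belonging to $W(a,b)$.

Since $\sigma$ is transverse to the orbits, the corresponding locus in $X$ is
smooth of the expected codimension, and maps birationally onto $W(a,b)$. Its
class is
\[
c_{\rm top}(U^\vee\otimes\gr_2\Bc)\;c_{\rm top}(V^\vee\otimes\Ac_1^\vee)\;
c_{\rm top}(U^\vee\otimes V^\vee).
\]
By the dual Cauchy formula, the last factor is
$\sum_\lambda s_\lambda(U^\vee)s_{\lambda^*}(V^\vee)$. By the push-forward
formula for Grassmann bundles (cf.\ \cite[Ch.\ 4]{FP}), the class
$c_{\rm top}(U^\vee\otimes\gr_2\Bc)\,s_\lambda(U^\vee)$ pushes forward to
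\[
\det\big(c_{b+\lambda_i+j-i}(\gr_2\Bc-\gr_2\Ac)\big)_{1\leq i,j\leq u}.
\]
Grothendieck-Riemann-Roch gives $c(\gr_2\Bc-\gr_2\Ac)=e^{r_2\theta}$, so this
determinant equals $(r_2\theta)^{bu+|\lambda|}/H((b^u)+\lambda)$. The other
factor is treated in the same way, using
$c(\Ac_1^\vee-\Bc_1^\vee)=e^{r_1\theta}$.
\end{proof}

\begin{remark}
Take a general scroll of genus $8$ with Segre invariant $2$, and consider nets
of unisecant curves of self-intersection $14$. Here $k=k'=3$ and $\rho=-1$, so
the general scroll of genus $8$ has no such net. In our case $\delta=2$, and
only $W(1,1)$ is non-empty. By Theorem \ref{thm:class}, the number of nets is
exactly
\[
8!\cdot2\,\Big(\frac1{2\cdot144}+\frac1{3\cdot24}+\frac1{8\cdot12}\Big)=2240 .
\]
\end{remark}

\end{document}
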